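# A short proof of the dispersive estimate for spherical Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostenko, Teschl and Toloza proved the $L^1\to L^\infty$ decay estimate for $H=-d^2/dx^2+l(l+1)/x^2+q$ on the half-line, for $l>-1/2$, when zero is neither a resonance nor an eigenvalue. We give an elementary proof that treats all energies at once. It rests on one application of Gronwall's inequality and one integration by parts. It also weakens the hypothesis on the potential to $\int_0^\infty x|q(x)|\,dx<\infty$.

## 1. Introduction

Let $l>-\frac12$ and let $q$ be a real function on $\mathbb R_+=(0,\infty)$ with
$$
Q:=\int_0^\infty x|q(x)|\,dx<\infty. \tag{1}
$$
Put $V(x)=l(l+1)x^{-2}+q(x)$ and $\tau=-d^2/dx^2+V$. As in [KTT], $H$ is the self-adjoint operator in $L^2(\mathbb R_+)$ given by $\tau$ and, if $l<\frac12$, the boundary condition
$$
\lim_{x\to0}x^l\big((l+1)u(x)-xu'(x)\big)=0. \tag{2}
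$$
Let $P_c$ be the projection onto its continuous subspace.

The *regular solution* $\phi(z,x)$ is the solution of $\tau\phi=z\phi$ with $\phi\sim x^{l+1}$ as $x\to0$. Zero is *a resonance or an eigenvalue* if $\phi(0,x)\sim \mathrm{const}\cdot x^{-l}$ as $x\to\infty$. This is one of the equivalent definitions used in [KTT].

**Theorem.** *Assume (1), and suppose that zero is neither a resonance nor an eigenvalue. Then*
$$
\big\|e^{-itH}P_c\big\|_{L^1(\mathbb R_+)\to L^\infty(\mathbb R_+)}\le C|t|^{-1/2}\qquad\text{for all } t\ne0 .
$$

### Previous results

For $l=0$ the estimate is due to Weder [W]. For the whole line, see Goldberg and Schlag [GS] and Egorova, Kopylova, Marchenko and Teschl [EKMT], whose proofs use Wiener's lemma. Kovařík and Truc [KT] treated inverse-square potentials with $q=0$.

For general $l>-\frac12$, the best result I know is [KTT, Theorem 1.1]. It gives the bound as $t\to\infty$, with the same assumption at zero energy, provided that
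$$
\int_0^1|q|\,dx+\int_1^\infty x^{\max(2,\,l+1)}|q|\,dx<\infty. \tag{3}
$$
Its proof, the only one I know, treats low and high energies separately.

- At low energies it uses the Gelfand–Levitan and Marchenko transformation operators and the Wiener algebra. The kernel bounds for these operators are quoted from the literature, and proving such bounds takes considerable work; see Holzleitner [H].
- At high energies it sums a Born series. This requires writing the free resolvent kernel in terms of Fourier transforms of measures of uniformly bounded variation.

The same scheme was adapted to $l=-\frac12$ in [HKT].

### What is new

Since (3) implies (1), the Theorem contains [KTT, Theorem 1.1]. Condition (1) is scale invariant and independent of $l$, and it is weaker than (3) both at zero and at infinity.

The main point, however, is the proof. It has no low/high energy decomposition, and it uses no transformation operators, Born series, Wiener algebra or singular Weyl function. Instead it rests on two observations.

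1. The bound $|a(k)|+k|a'(k)|\le C$ on an amplitude already gives $|t|^{-1/2}$ decay, although $a$ need not have bounded variation or lie in the Wiener algebra (Lemma 1).
2. The coefficients of the regular solution in a basis of Bessel functions satisfy this bound uniformly in $x$, by Gronwall's inequality (Lemma 2).

The individual tools are classical. Lemma 1 is a form of van der Corput's lemma. The coefficients in Lemma 2 are those of the variable phase method [C]. Schlag, Soffer and Staubach [SSS] combined symbol bounds with stationary phase for smooth potentials with inverse-square tails. Bounds of the form $|F'(k)|\le C/k$ for the Jost function occur in [KTT] and [HKT].

No result of these works is used below. We rely only on textbook facts: Bessel asymptotics, the Green's function of a Sturm–Liouville operator, and Stone's formula.

### Notation

Put $\gamma=2l+1>0$ and $W(u,v)=uv'-u'v$. Constants $C$ may depend on $l$ and $q$, but never on $k,x,y,t$. For a function $a$ of $k>0$, possibly depending on other variables too, define pointwise
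$$
[a]=|a|+k\,|\partial_k a| .
$$
Then
$$
[a+b]\le[a]+[b],\qquad [ab]\le[a][b],\qquad [\bar a]=[a],\qquad [1/a]=[a]/|a|^2. \tag{4}
$$

## 2. An oscillatory integral

**Lemma 1.** *Let $I\subset\mathbb R_+$ be a compact interval, and let $a\in C^1(I)$ satisfy $[a]\le M$. Then for all $p\in\mathbb R$ and $t\neq0$,*
$$
\Big|\int_I e^{i(pk-tk^2)}a(k)\,dk\Big|\le 7M|t|^{-1/2}.
$$

*Proof.* The hypothesis is invariant under complex conjugation and under dilations of $k$, so we may take $t=1$. Up to an additive constant, the phase is then $-(k-k_0)^2$ with $k_0=p/2$.

The set $E=\{k\in I: k\ge1,\ |k-k_0|\ge1\}$ consists of at most two intervals. Its complement in $I$ has measure at most $3$ and contributes at most $3M$. On $E$ we integrate by parts, using
$$
e^{-i(k-k_0)^2}=\frac{i}{2(k-k_0)}\,\partial_k e^{-i(k-k_0)^2}.
$$
There are at most four boundary terms, each of modulus at most $M/2$. By the Cauchy–Schwarz inequality, the remaining integral is at most
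$$
\frac M2\int_E\Big(\frac1{k|k-k_0|}+\frac1{(k-k_0)^2}\Big)dk\le\frac M2\big(\sqrt2+2\big)\le 2M. \qquad\blacksquare
$$

## 3. Classical preliminaries

This section is standard. We include the arguments to fix normalizations and to show that (1) suffices.

### 3.1. Bessel functions

Let
$$
j(r)=\sqrt{\tfrac{\pi r}2}\,J_{l+1/2}(r),\qquad n(r)=-\sqrt{\tfrac{\pi r}2}\,Y_{l+1/2}(r),\qquad h=n+ij .
$$
These functions solve $-u''+l(l+1)r^{-2}u=u$, and $W(n,j)=1$. With $c=\sqrt\pi\,2^{-l-1}/\Gamma(l+\frac32)$, we have
$$
j(r)\sim c\,r^{l+1},\qquad n(r)\sim \frac{r^{-l}}{\gamma c}\qquad(r\to0), \tag{5}
$$
$$
h(r)=e^{i(r-l\pi/2)}+O(1/r),\qquad h'(r)=ih(r)+O(1/r)\qquad(r\to\infty). \tag{6}
$$
With $\rho(r)=r/(1+r)$, we have on all of $\mathbb R_+$
$$
|j|\le C\rho^{l+1},\qquad |j'|\le C\rho^{l},\qquad |n|\le C\rho^{-l},\qquad |n'|\le C\rho^{-l-1}. \tag{7}
$$
See [DLMF, §§10.5–10.7, 10.17]. The statements about derivatives follow from the others by the recurrence $h_l'=(l+1)h_l/r-h_{l+1}$.

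### 3.2. Solutions of $\tau u=zu$

Consider a Volterra equation $u(x)=1+\int K(x,y)u(y)\,dy$ with $|K(x,y)|\le\mu(y)$ and $\mu$ integrable. Its iteration series is dominated termwise by the series for $\exp\int\mu$. So it has a bounded solution, which inherits continuous or analytic dependence on parameters. This gives the following three solutions.

**The regular solution.** Write $\phi(z,x)=x^{l+1}w(z,x)$. The equation becomes $(x^{2l+2}w')'=x^{2l+2}(q-z)w$, and it is solved by
$$
w(z,x)=1+\frac1\gamma\int_0^x\big(1-(y/x)^\gamma\big)\,y\,\big(q(y)-z\big)\,w(z,y)\,dy .
$$
Thus $w$ and $w'$ are entire in $z$, and $w\to1$ as $x\to0$. Both $w$ and, by Cauchy's estimate, $\partial_zw$ are bounded for bounded $(z,x)$. The solution $\phi$ satisfies (2), because
$$
x^l\big((l+1)\phi-x\phi'\big)=-x^{2l+2}w'=-\int_0^xy^{2l+2}(q-z)w\,dy .
$$
By (1), $w(0,\cdot)$ is bounded on all of $\mathbb R_+$. Dominated convergence gives
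$$
F_0:=\lim_{x\to\infty}x^{-l-1}\phi(0,x)=1+\frac1\gamma\int_0^\infty y\,q(y)\,w(0,y)\,dy. \tag{8}
$$

**The small solution at zero energy.** In the same way,
$$
\tilde w(x)=1+\frac1\gamma\int_x^\infty\big(1-(x/y)^\gamma\big)\,y\,q(y)\,\tilde w(y)\,dy
$$
gives a solution $\theta=x^{-l}\tilde w$ of $\tau\theta=0$ with $\theta\sim x^{-l}$ at infinity. For large $x_0$, a second solution on $(x_0,\infty)$ is $\theta(x)\int_{x_0}^x\theta^{-2}\sim x^{l+1}/\gamma$. Hence $F_0=0$ exactly when $\phi(0,\cdot)$ is a multiple of $\theta$. So the zero-energy assumption of the Theorem says that
$$
F_0\ne0. \tag{9}
$$

**The Jost solution.** For $\operatorname{Im}k\ge0$ and $k\ne0$, solve
$$
m(k,x)=1+\int_x^\infty\frac{e^{2ik(y-x)}-1}{2ik}\,V(y)\,m(k,y)\,dy .
$$
The kernel is bounded by $|V(y)|/|k|$, which is integrable away from $y=0$. As $x\to\infty$ we have $m\to1$ and $m'\to0$. The function $f(k,x)=e^{i(kx-l\pi/2)}m(k,x)$ solves $\tau f=k^2f$. Both $f$ and $f'$ are continuous in $(k,x)$ and analytic for $\operatorname{Im}k>0$. We need no uniform bounds on $f$.

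### 3.3. The spectral representation

For $k>0$ put
$$
\psi(k,x)=c\,k^{l+1}\phi(k^2,x).
$$
This is a nonzero real solution, and $W(f,\bar f)=-2ik$. Hence there is a unique number $F(k)\ne0$, the *Jost function*, such that
$$
\psi(k,x)=\operatorname{Im}\big(\overline{F(k)}\,f(k,x)\big). \tag{10}
$$
It follows that $W(f,\psi)=kF(k)$.

For $\operatorname{Im}k>0$ and $k^2\notin\mathbb R$, the resolvent $(H-k^2)^{-1}$ has the symmetric kernel [T, §9.2]
$$
G(k;x,y)=\frac{\phi(k^2,x)\,f(k,y)}{W\big(f(k,\cdot),\phi(k^2,\cdot)\big)},\qquad x\le y .
$$
This kernel is meromorphic in $\operatorname{Im}k>0$. By Stone's formula, the spectral measure of $H$ on $(-\infty,0]$ is therefore carried by a countable set.

Since $F(k)\neq0$, the kernel extends continuously to $k>0$. There (10) gives
$$
\operatorname{Im}G(k;x,y)=\operatorname{Im}\frac{\psi(k,x)f(k,y)}{kF(k)}=\frac{\psi(k,x)\psi(k,y)}{k|F(k)|^2}.
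$$
By Stone's formula again, the spectral measure on $(0,\infty)$ is absolutely continuous, with kernel $\pi^{-1}\operatorname{Im}G\;d(k^2)$. Thus $P_c=\mathbf 1_{(0,\infty)}(H)$. Moreover, for $0<\varepsilon<R$, the operator $e^{-itH}\mathbf 1_{[\varepsilon^2,R^2]}(H)$, tested on functions in $C_c(\mathbb R_+)$, has the kernel
$$
K_{\varepsilon,R}(t,x,y)=\frac2\pi\int_\varepsilon^R e^{-itk^2}\,\frac{\psi(k,x)\psi(k,y)}{|F(k)|^2}\,dk. \tag{11}
$$

## 4. The main estimate

For $k,x>0$ define the real functions
$$
\alpha(k,x)=1+\frac1k\int_0^x n(ky)q(y)\psi(k,y)\,dy,\qquad
\beta(k,x)=\frac1k\int_0^x j(ky)q(y)\psi(k,y)\,dy. \tag{12}
$$
Let $y$ be bounded and let $k$ lie in a compact subset of $\mathbb R_+$. Then $\psi(k,y)$, $j(ky)$ and their $k$-derivatives are $O(y^{l+1})$, while $n(ky)$ and its $k$-derivative are $O(y^{-l})$. By (1), the integrals therefore converge, are $C^1$ in $k$, and may be differentiated under the integral sign. The same bounds show that, for fixed $k$,
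$$
[\alpha-1]=o(1),\qquad[\beta]=o(x^\gamma)\qquad(x\to0). \tag{13}
$$

Variation of constants gives
$$
\psi(k,x)=\alpha\, j(kx)-\beta\, n(kx)=\operatorname{Im}\big((\alpha-i\beta)\,h(kx)\big). \tag{14}
$$
Indeed, since $W(n,j)=1$, the difference $\psi-\alpha j(kx)+\beta n(kx)$ solves the equation with $q=0$. It is $o(x^{l+1})$ at zero by (5) and (13), so it vanishes.

**Lemma 2.** *For all $k,x>0$,*
$$
[\alpha]\le C,\qquad[\beta]\le C\rho(kx)^\gamma .
$$

*Proof.* Below, $j$, $n$ and $\rho$ are evaluated at $kx$. By (12) and (14),
$$
\partial_x\alpha=q\Big(\frac{jn}k\,\alpha-\frac{n^2}k\,\beta\Big),\qquad
\partial_x\beta=q\Big(\frac{j^2}k\,\alpha-\frac{jn}k\,\beta\Big).
$$
Let $P$ be $n^2$, $jn$ or $j^2$, and let $\sigma$ be $-\gamma$, $0$ or $\gamma$, respectively. By (7), $|P|\le C\rho^{\sigma+1}$ and $|P'|\le C\rho^\sigma$. Since $\rho(kx)\le kx$,
$$
\Big[\frac{P(kx)}k\Big]\le\frac{2|P(kx)|}k+x|P'(kx)|\le Cx\rho^\sigma .
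$$
Fix $k$ and put $N(x)=[\alpha]+\rho^{-\gamma}[\beta]$. By (13), $N$ is bounded on bounded intervals. By (4),
$$
[\partial_x\alpha]\le Cx|q|\,N,\qquad[\partial_x\beta]\le Cx|q|\,\rho^\gamma N. \tag{15}
$$
We integrate these bounds and use that $\rho^\gamma$ is increasing. This gives
$$
N(x)\le1+C\int_0^x y|q(y)|\,N(y)\,dy,
$$
where $C$ depends only on $l$. Gronwall's inequality yields $N\le e^{CQ}$. $\blacksquare$

**Lemma 3.** *Under assumption (9), $|F|^{-2}$ is $C^1$ on $\mathbb R_+$ and $\big[\,|F|^{-2}\big]\le C$.*

*Proof.* By (15) and Lemma 2, $[\partial_x\alpha]+[\partial_x\beta]\le Cx|q|$. So, as $x\to\infty$, both $\alpha+i\beta$ and $k\partial_k(\alpha+i\beta)$ converge uniformly in $k$. Comparing (14) with (10) for large $x$, and using (6), we see that the limit of $\alpha+i\beta$ is $F$. Hence $F$ is $C^1$, $[F]\le C$, and
$$
F(k)=1+\int_0^\infty\frac{h(ky)\psi(k,y)}k\,q(y)\,dy .
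$$
By (7), (14) and Lemma 2, we have $|h|\le C\rho^{-l}$ and $|\psi(k,y)|\le C\rho(ky)^{l+1}$. Therefore
$$
\Big|\frac{h(ky)\psi(k,y)}k\Big|\le\frac{Cy}{1+ky}.
$$
By (5), $h(ky)\psi(k,y)/k\to y\,w(0,y)/\gamma$ as $k\to0$. Dominated convergence and (8) now give
$$
\lim_{k\to\infty}F(k)=1,\qquad\lim_{k\to0}F(k)=F_0\ne0 .
$$
Since $F$ is continuous and has no zeros on $\mathbb R_+$, it follows that $\inf|F|>0$. Finally, (4) gives $\big[\,|F|^{-2}\big]\le[F]^2/|F|^4\le C$. $\blacksquare$

## 5. Proof of the Theorem

Fix $x>0$. We claim that on each of the ranges $0<k\le1/x$ and $k\ge1/x$ there is a $C^1$ function $a(\cdot,x)$ with
$$
\psi(k,x)=\operatorname{Im}\big(e^{ikx}a(k,x)\big),\qquad[a]\le C. \tag{16}
$$

- For $kx\le1$, take $a=ie^{-ikx}\psi$. Here $kx\le2\rho(kx)$, so (7) gives $[j(kx)]\le C\rho^{l+1}$ and $[n(kx)]\le C\rho^{-l}$. By (14) and Lemma 2, $[\psi]\le C\rho^{l+1}\le C$. Also $[e^{-ikx}]\le2$.

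- For $kx\ge1$, take $a=(\alpha-i\beta)e^{-ikx}h(kx)$. Lemma 2 bounds $[\alpha-i\beta]$. With $r=kx$, (6) gives
$$
[e^{-ikx}h(kx)]=|h(r)|+r\,|h'(r)-ih(r)|\le C .
$$

In both cases (16) follows from (4).

Now fix $x,y>0$, and cut $[\varepsilon,R]$ at $1/x$ and $1/y$ into at most three intervals. On each of them, (16) and Lemma 3 show that
$$
\frac{\psi(k,x)\psi(k,y)}{|F(k)|^2}
$$
is a sum of four terms $e^{ik(\pm x\pm y)}b(k)$ with $[b]\le C$. Applying Lemma 1 to (11), we obtain
$$
|K_{\varepsilon,R}(t,x,y)|\le C|t|^{-1/2},
$$
uniformly in $x,y,\varepsilon,R$.

As $\varepsilon\to0$ and $R\to\infty$, the projections $\mathbf 1_{[\varepsilon^2,R^2]}(H)$ converge strongly to $P_c$. Hence
$$
|\langle v,e^{-itH}P_cu\rangle|\le C|t|^{-1/2}\|u\|_{L^1}\|v\|_{L^1}\qquad\text{for all }u,v\in C_c(\mathbb R_+).
$$
The Theorem follows by density and duality. $\blacksquare$

**Remark.** The constant depends only on $l$, $Q$ and $\inf_{k>0}|F(k)|$. The zero-energy assumption was used only to bound $|F|$ from below near $k=0$. Without it, the same proof gives the estimate for $e^{-itH}\mathbf 1_{[\lambda,\infty)}(H)$ for each fixed $\lambda>0$.
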